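\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,dsfont,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathds{N}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\argument}{\,\cdot\,}
\newcommand{\dx}{\;\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Range of Kernel Operators: An Elementary Approach}
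\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Gerlach and Gl\"uck, which describe
positive kernel operators by lower semi-continuity of their images (on
$L^p$-spaces) and by approximation of their images from a countable set (on
Banach lattices). The proofs need neither nuclear operators, nor Baire's
theorem, nor a criterion of Bukhvalov type. They also show that the strictly
positive functional on the target space is superfluous in one implication and
can be replaced by the countable sup property in the other.
\end{abstract}

\maketitle

\section{Introduction}

The question of which operators between function spaces are given by a
measurable kernel is classical; see for instance Dunford and Pettis
\cite{dunford1940}. For positive operators on $L^p$, $p<\infty$, one answer is
that they are the positive elements of the band generated by the operators of
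finite rank. On general Banach lattices this band serves as the definition of
\emph{kernel operators}. Its members have been described by a nuclearity
property (Nagel and Schlotterbeck \cite{nagel1972}), by a continuity property
(Bukhvalov \cite{bukhvalov1978}, Schep \cite{schep1979}, Grobler and van Eldik
\cite{grobler1980}) and by means of equimeasurable sets (Schachermayer
\cite{schachermayer1981}, Schep \cite{schep1981}). More recently, Gerlach and
Gl\"uck \cite{gerlach2024} discovered that the image of the positive cone alone
decides whether a positive operator is a kernel operator.

\subsection*{Contribution of this article}

Our purpose is to give a simpler proof of their result, in both of its versions.
The first version is \cite[Thm~4.1]{gerlach2024}; we prove it as
Theorem~\ref{thm:lp}.

\begin{introtheorem}[Gerlach--Gl\"uck]
Consider a positive operator
$T\colon L^p(\Omega_1,\Sigma_1,\mu_1)\to L^q(\Omega_2,\Sigma_2,\mu_2)$, where
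both measures are $\sigma$-finite, $1\le p<\infty$ and $1\le q\le\infty$. Then
$T$ has an integral kernel if and only if $\Omega_2$ carries a second countable
topology whose Borel sets belong to $\Sigma_2$ and for which each $Tf$ with
$f\ge0$ has a lower semi-continuous representative $\Omega_2\to[0,\infty]$.
\end{introtheorem}

The second version is \cite[Thm~3.6]{gerlach2024}. We prove it as
Theorem~\ref{thm:main} in the following form.

\begin{introtheorem}
Suppose that the Banach lattice $E$ has order continuous norm and a
quasi-interior point, and that the Banach lattice $F$ is order complete and has
the countable sup property. A positive operator $T\colon E\to F$ is a kernel
operator precisely when some countable set $H\subseteq F_+$ satisfies
\[
  Tx=\sup\big([0,Tx]\cap\R_+H\big)\qquad (x\in E_+).
\]
\end{introtheorem}

In place of the countable sup property, \cite{gerlach2024} assumes a strictly
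positive order continuous functional on $F$. That assumption implies ours (see
Section~\ref{sec:notation}), and ours cannot be weakened
(Remark~\ref{rem:sharp}).

The only complete proof known to us is the original one. It constructs $H$ from
a nuclear expansion of $T$ in an AL-completion of $F$, supplied by the
Nagel--Schlotterbeck theorem; it is noted in \cite{gerlach2024} that, under other
hypotheses, the theorems on equimeasurable sets could be used instead. For the
converse, a criterion of Bukhvalov type is first established and then verified
by a Baire category argument. The $L^p$-version is deduced from the abstract one
with the help of Freudenthal's spectral theorem.

We replace these steps by three direct arguments. The set $H$ comes from a
separability statement that rests on Pythagoras' theorem
(Lemma~\ref{lem:separable}). The converse comes from a single diagonal sequence
(Lemma~\ref{lem:diagonal}). On $L^p$-spaces the topology is read off from the
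kernel, and lower semi-continuity is then Fatou's lemma. In particular, the
$L^p$-version needs only Lemma~\ref{lem:diagonal} and its immediate consequence,
Theorem~\ref{thm:sufficient}. Besides textbook facts, stated in
Section~\ref{sec:notation}, the proofs use no outside results.

Several ingredients have a history. Testing $T$ against $\varphi\otimes h$ in the
Riesz--Kantorovich formula is taken from the proofs of
\cite[Lem~3.4 and Thm~5.1]{gerlach2024} and belongs to the circle of ideas around
Bukhvalov's criterion; we combine it with the usual Borel--Cantelli argument. The
conclusion of Lemma~\ref{lem:separable} could also be obtained from Rosenthal's
deeper theorem that weakly compact subsets of $C(X)$ are separable when the
compact space $X$ satisfies the countable chain condition
\cite[Sec~4]{rosenthal1970}. The supremum over a Hilbert ball in our proof is
familiar from the theory of Carleman operators, for which see \cite{halmos1978}.
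Viewing a kernel as a map into a separable function space is a classical device,
cf.\ \cite{dunford1940}. Finally, the supplement on quasi-units in
Theorem~\ref{thm:main} is obtained as in \cite[Prop~3.3]{gerlach2024}.

Section~\ref{sec:partial} shows that the same diagonal sequence also yields the
description of partial kernel operators from \cite{gerlach2024}.

\section{Notation and terminology}
\label{sec:notation}

The letters $E$ and $F$ always stand for real Banach lattices, and operators are
linear. Finite sets count as countable, and the empty subset of $F_+$ has
supremum~$0$.

\subsection*{Banach lattices}

For $u\in E_+$, the principal ideal $E_u$ is a Banach lattice under the norm
$\norm{x}_u=\min\{c\ge0:\abs{x}\le cu\}$, and Kakutani's theorem identifies it
with $C(X)$ for a compact Hausdorff space $X$ \cite[Sec~II.7]{schaefer1974}. The
vector $u$ is a \emph{quasi-interior point} if $E_u$ is dense in $E$;
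equivalently, $x\wedge mu\to x$ in norm as $m\to\infty$ for each $x\in E_+$
\cite[Thm~II.6.3]{schaefer1974}.

If the norm of $E$ is order continuous, then $E$ is order complete
\cite[Thm~2.4.2]{meyer1991}, and for each $x\in E_+$ some $\varphi\in E'_+$ is
\emph{strictly positive on $[0,x]$}, meaning that $\applied{\varphi}{y}>0$
whenever $0<y\le x$ \cite[Thm~4.15]{aliprantis2006}.

One says that $F$ has the \emph{countable sup property} if every set
$A\subseteq F$ that has a supremum $w$ contains a countable subset with supremum
$w$. This is the case if $F$ is order complete and admits a strictly positive
order continuous functional $\psi$. Indeed, there are finite sets
$A_n\subseteq A$ with $\applied{\psi}{w-\sup A_n}<1/n$, so the positive vector
$w-\sup\bigcup_nA_n$ is annihilated by $\psi$ and hence is zero.

The \emph{quasi-units} of $e\in F_+$ are the elements of
$Q(e)=\{v\in[0,e]:v\wedge(e-v)=0\}$. For order complete $F$, Freudenthal's theorem
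\cite[Thm~40.2]{luxemburg1971} says that each positive element of $F_e$ is the
supremum of a sequence of finite sums $\sum_j\lambda_je_j$, each formed with
scalars $\lambda_j\ge0$ and pairwise disjoint $e_j\in Q(e)$. We need this only
for the last sentence of Theorem~\ref{thm:main}.

\subsection*{Kernel operators}

Let $F$ be order complete. The regular operators then form an order complete
vector lattice $\cL^r(E,F)$, in which suprema of upward directed sets are
computed pointwise on $E_+$ and the Riesz--Kantorovich formula
\begin{equation}
  \label{eq:rk}
  (T\wedge S)x=\inf\{T(x-y)+Sy: y\in[0,x]\}\qquad(x\in E_+)
\end{equation}
holds \cite[Sec~1.3]{meyer1991}. We write $\alpha\otimes v$ for the operator
$x\mapsto\applied{\alpha}{x}v$. A \emph{kernel operator} is a member of the band
in $\cL^r(E,F)$ generated by the bounded operators of finite rank. The ideal
generated by these operators consists of all $S$ with $\abs{S}\le\alpha\otimes v$
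for some $\alpha\in E'_+$ and $v\in F_+$. For a positive operator $T$, let
$\cS(T)$ be the intersection of this ideal with $[0,T]$. The set $\cS(T)$ is
directed upwards, and its supremum $K$ is the projection of $T$ onto the band of
kernel operators. We call $K$ the \emph{kernel part} of $T$. Thus
\begin{equation}
  \label{eq:kernel-part}
  Kx=\sup\{Sx:S\in\cS(T)\}\qquad(x\in E_+),
\end{equation}
and $T$ is a kernel operator if and only if $T=K$.

Now let $E=L^p(\Omega_1,\Sigma_1,\mu_1)$ and $F=L^q(\Omega_2,\Sigma_2,\mu_2)$ with
$\sigma$-finite measures, $1\le p<\infty$ and $1\le q\le\infty$. An
\emph{integral kernel} of a positive operator $T\colon E\to F$ is a
$\Sigma_1\otimes\Sigma_2$-measurable function
$k\colon\Omega_1\times\Omega_2\to\R_+$ such that, for each $f\in E$,
\begin{equation}
  \label{eq:integral}
  (Tf)(y)=\int_{\Omega_1}k(x,y)f(x)\dx\mu_1(x)
\end{equation}
for almost all $y$, with an absolutely convergent integral. As in
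\cite{gerlach2024}, we use the standard fact that the two meanings of ``kernel''
agree: $T$ is a kernel operator if and only if it has an integral kernel
\cite[Prop~IV.9.8]{schaefer1974}.

\section{The Range of Kernel Operators on Banach Lattices}
\label{sec:range}

We first construct the countable set $H$. The following lemma is obvious for
separable $E$; its point is that $E$ need not be separable.

\begin{lemma}
\label{lem:separable}
Let $E$ have a quasi-interior point $u$, and let $F$ be order complete with the
countable sup property. If $0\le S\le\alpha\otimes v$ with $\alpha\in E'_+$ and
$v\in F_+$, then $SE$ is a separable subspace of $(F_v,\norm{\argument}_v)$.
\end{lemma}

\begin{proof}
Since $\norm{Sx}_v\le\applied{\alpha}{\abs{x}}$, the map $S\colon E\to F_v$ is
continuous, so it is enough to consider $SE_u$. Identify $E_u$ with $C(X)$ and
the restriction of $\alpha$ with a finite Radon measure $\nu$ on $X$. Then
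$\norm{Sx}_v\le\nu(X)^{1/2}\norm{x}_{L^2(\nu)}$ for $x\in C(X)$. Hence $S$
induces a bounded operator $R\colon L^2(\nu)\to F_v$ whose range contains $SE_u$.

Let $B$ be the closed unit ball of $L^2(\nu)$. The set $R(B)$ is order bounded in
$F$, so there is a countable set $D\subseteq B$ with
\[
  w\coloneqq\sup R(B)=\sup R(D).
\]
Let $g\in B$ be orthogonal to $D$, and let $t>0$. For every $d\in D$,
Pythagoras' theorem gives $\norm{d+tg}\le\sqrt{1+t^2}\le1+t^2$, and therefore
\[
  Rd+tRg\le(1+t^2)w.
\]
Taking the supremum over $d\in D$ we get $Rg\le tw$. As $t>0$ is arbitrary,
$Rg\le0$. The same applies to $-g$, so $Rg=0$. Thus the range of $R$ is the image
of the closed linear span of $D$, and so it is separable.
\end{proof}

\begin{theorem}
\label{thm:necessary}
Let $E$ have a quasi-interior point $u$, and let $F$ be order complete with the
countable sup property. If $T\colon E\to F$ is a positive kernel operator, then
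some countable set $H\subseteq F_+$ satisfies
\begin{equation}
  \label{eq:H}
  Tx=\sup\big([0,Tx]\cap H\big)\qquad(x\in E_+).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:kernel-part} and the countable sup property, there are
$S_n\in\cS(T)$, say with $S_n\le\alpha_n\otimes v_n$, such that
$Tu=\sup_nS_nu$. For $x\in E_+$ and $m\in\N$ we have
\[
  T(x\wedge mu)-S_nx\le(T-S_n)(x\wedge mu)\le m(Tu-S_nu).
\]
Taking the infimum over $n$ gives $T(x\wedge mu)\le\sup_nS_nx\le Tx$, and
$m\to\infty$ yields $Tx=\sup_nS_nx$.

By Lemma~\ref{lem:separable}, each $S_nE$ has a countable
$\norm{\argument}_{v_n}$-dense subset $C_n$. Put
\[
  H\coloneqq\big\{(c-\tfrac1m v_n)^+ : n,m\in\N,\ c\in C_n\big\}.
\]
Given $x\in E_+$ and $n,m\in\N$, pick $c\in C_n$ with
$\abs{S_nx-c}\le\frac1mv_n$. Then
\[
  S_nx-\tfrac2mv_n\le(c-\tfrac1mv_n)^+\le S_nx\le Tx.
\]
So an upper bound of $[0,Tx]\cap H$ dominates every $S_nx$, and hence $Tx$.
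\end{proof}

We turn to the converse. The idea is to shrink $x$ slightly, in a way that
excludes at once all elements of $H$ which are not below the kernel part.

\begin{lemma}
\label{lem:diagonal}
Let the norm of $E$ be order continuous, let $F$ be order complete, and let
$T\colon E\to F$ be positive with kernel part $K$. Given a countable set
$H\subseteq F_+$ and $x\in E_+$, there are $x_m\in[0,x]$ such that $x_m\to x$ in
norm and
\[
  [0,Tx_m]\cap H\subseteq[0,Kx]\qquad(m\in\N).
\]
\end{lemma}

\begin{proof}
If $H\subseteq[0,Kx]$, take $x_m=x$. Otherwise, list the elements of
$H\setminus[0,Kx]$ in a sequence $(h_n)$ in which each of them occurs infinitely
often. Let $\varphi\in E'_+$ be strictly positive on $[0,x]$. By
\eqref{eq:kernel-part} and \eqref{eq:rk},
\[
  Kx\ge\big(T\wedge(2^n\varphi\otimes h_n)\big)x
  =\inf_{y\in[0,x]}\big(T(x-y)+2^n\applied{\varphi}{y}h_n\big).
\]
As $h_n\not\le Kx$, the sum on the right fails to dominate $h_n$ for some
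$y=y_n$. Both summands are positive, so neither of them dominates $h_n$. Hence
\[
  h_n\not\le T(x-y_n)\qquad\text{and}\qquad\applied{\varphi}{y_n}<2^{-n}.
\]
The vectors $z_m\coloneqq\sup_{n\ge m}y_n\in[0,x]$ decrease, and order continuity
of the norm gives $\applied{\varphi}{z_m}\le\sum_{n\ge m}2^{-n}$. Thus
$\inf_mz_m=0$, and $x_m\coloneqq x-z_m$ converges to $x$ in norm. Finally, for
fixed $m$, every $h\in H\setminus[0,Kx]$ equals $h_n$ for some $n\ge m$. Since
$Tx_m\le T(x-y_n)$, it follows that $h\not\le Tx_m$.
\end{proof}

\begin{theorem}
\label{thm:sufficient}
Let the norm of $E$ be order continuous and let $F$ be order complete. A positive
operator $T\colon E\to F$ that satisfies \eqref{eq:H} for a countable set
$H\subseteq F_+$ is a kernel operator.
\end{theorem}

\begin{proof}
For $x\in E_+$, the vectors from Lemma~\ref{lem:diagonal} satisfy
$Tx_m=\sup([0,Tx_m]\cap H)\le Kx$. In the limit, $Tx\le Kx$. So $T=K$.
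\end{proof}

Together, the two theorems give the characterization.

\begin{theorem}
\label{thm:main}
Let $E$ have order continuous norm and a quasi-interior point. Let $F$ be order
complete with the countable sup property; the latter is automatic if $F$ admits a
strictly positive order continuous functional. For a positive operator
$T\colon E\to F$, these assertions are equivalent:
\begin{enumerate}[\upshape (i)]
  \item $T$ is a kernel operator.
  \item Some countable set $H\subseteq F_+$ satisfies
  $Tx=\sup([0,Tx]\cap\R_+H)$ for all $x\in E_+$.
\end{enumerate}
In this case, given any weak unit $e$ of the band $(TE)^{\bot\bot}$, one can
achieve $H\subseteq Q(e)$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Use the set from Theorem~\ref{thm:necessary}.

(ii) $\Rightarrow$ (i): For $\lambda\ge0$ and $h\in H$ we have
$\lambda h=\sup\{rh:r\in\Q\cap[0,\lambda]\}$. So the countable set $\Q_+H$
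satisfies \eqref{eq:H}, and Theorem~\ref{thm:sufficient} applies.

For the last assertion, discard the elements of $H$ outside $(TE)^{\bot\bot}$;
this does not affect (ii). Each remaining $h$ equals $\sup_n(h\wedge ne)$. Apply
Freudenthal's theorem to every $h\wedge ne$, and recall that a finite sum of
disjoint positive vectors is their supremum. It follows that $h$ is the supremum
of countably many positive multiples of elements of $Q(e)$. The countably many
quasi-units that occur as $h$ runs through $H$ can therefore replace $H$ in (ii).
\end{proof}

The next remark is not used elsewhere.

\begin{remark}
\label{rem:sharp}
The implication (i) $\Rightarrow$ (ii) fails, for a suitable $L^2$-space $E$, for
\emph{every} order complete $F$ without the countable sup property. Such an $F$
contains an uncountable order bounded family $(v_i)_{i\in I}$ of pairwise
disjoint vectors $v_i>0$ \cite[Thm~29.3]{luxemburg1971}; put $v=\sup_iv_i$. Let
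$E=L^2(\{-1,1\}^I)$ with the uniform product measure, and let $x_i=\one+r_i$,
where $r_i$ is the $i$-th coordinate. By disjointness,
$Tx=\sup_i\applied{x_i}{x}v_i$ is additive on $E_+$. It thus defines an operator
with $0\le T\le\one\otimes2v$, which is a kernel operator, and $Tx_i=v+v_i$. If
$H$ satisfies \eqref{eq:H}, then for each $i$ there is $h_i\in H$ with
$h_i\le v+v_i$ and $h_i\not\le v$. Since $0<(h_i-v)^+\le v_i$, the $h_i$ are
pairwise distinct, and $H$ is uncountable.
\end{remark}

\section{Kernel Operators Between $L^p$-spaces}

Of the preceding section, only Theorem~\ref{thm:sufficient} is needed here.

\begin{theorem}
\label{thm:lp}
Let $E=L^p(\Omega_1,\Sigma_1,\mu_1)$ and $F=L^q(\Omega_2,\Sigma_2,\mu_2)$, where
both measures are $\sigma$-finite, $1\le p<\infty$ and $1\le q\le\infty$. For a
positive operator $T\colon E\to F$, these assertions are equivalent:
\begin{enumerate}[\upshape (i)]
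  \item $T$ is a kernel operator, i.e., $T$ has an integral kernel $k$.
  \item $\Omega_2$ carries a second countable topology $\cT$ whose Borel sets
  belong to $\Sigma_2$ and for which each $Tf$ with $f\in E_+$ has a lower
  semi-continuous representative $\Omega_2\to[0,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Each of the sets $\{k>r\}$, $r\in\Q$, lies in a
$\sigma$-algebra generated by countably many measurable rectangles. Hence all
sections $k(\argument,y)$ are measurable with respect to one countably generated
$\sigma$-algebra $\Sigma_0\subseteq\Sigma_1$. Take a finite measure $\nu$ with
the same null sets as $\mu_1$, and let $\cT$ consist of the preimages of open
sets under the map
\[
  \Omega_2\to L^1(\Omega_1,\Sigma_0,\nu),\qquad
  y\mapsto\arctan k(\argument,y).
\]
This $L^1$-space is separable, so $\cT$ has a countable base of preimages of
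balls. These lie in $\Sigma_2$ by Tonelli's theorem, and hence so do all Borel
sets of $\cT$.

For $f\in E_+$ and every $y\in\Omega_2$, let $g(y)\in[0,\infty]$ be the integral
in \eqref{eq:integral}. Then $g$ represents $Tf$. Suppose that $y_n\to y$ in
$\cT$ and $g(y_n)\le c$ for all $n$. Along a subsequence,
$k(\argument,y_n)\to k(\argument,y)$ almost everywhere, so $g(y)\le c$ by Fatou's
lemma. As $\cT$ is second countable, this shows that $\{g\le c\}$ is closed for
every $c$, i.e., $g$ is lower semi-continuous.

(ii) $\Rightarrow$ (i): Let $\cU$ be a countable base of $\cT$, and let $H$
consist of those functions $r\one_U$, with $r\in\Q_+$ and $U\in\cU$, that belong
to $F$. For $f\in E_+$, a lower semi-continuous representative $g\ge0$ of $Tf$ is
the pointwise supremum of the countably many functions $r\one_U\le g$. Being
dominated by $Tf$, they all lie in $H$, so \eqref{eq:H} holds. Since $E$ has
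order continuous norm and $F$ is order complete, Theorem~\ref{thm:sufficient}
gives (i).
\end{proof}

The proof shows slightly more than (ii): the integrals in \eqref{eq:integral} are
themselves lower semi-continuous. The representatives can thus be chosen to be
additive and positively homogeneous in $f\in E_+$.

\section{Application to Partial Kernel Operators}
\label{sec:partial}

In \cite[Thms~5.1 and 5.2]{gerlach2024}, operators that dominate a strictly
positive kernel operator are treated by a second Baire category argument. These
results, too, follow from Section~\ref{sec:range}.

\begin{corollary}
Let the norm of $E$ be order continuous, let $F$ be order complete, and let
$T\colon E\to F$ be positive with kernel part $K$. Consider the assertions:
\begin{enumerate}[\upshape (i)]
  \item $Kx>0$ whenever $x>0$.
  \item Some countable set $H\subseteq F_+\setminus\{0\}$ meets $[0,Tx]$ for
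  every $x>0$.
\end{enumerate}
Then {\upshape(ii)} implies {\upshape(i)}. The converse holds if $E$ has a
quasi-interior point and $F$ has the countable sup property.
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply Theorem~\ref{thm:necessary} to $K$ and remove $0$
from the resulting set.

(ii) $\Rightarrow$ (i): For $x>0$, one of the vectors $x_m$ from
Lemma~\ref{lem:diagonal} is non-zero. So there is $h\in[0,Tx_m]\cap H$, and the
lemma gives $Kx\ge h>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aliprantis2006}
C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive operators}, Springer,
Dordrecht, 2006.

\bibitem{bukhvalov1978}
A.~V. Bukhvalov, \emph{Integral representation of linear operators}, J. Soviet
Math. \textbf{9} (1978), 129--137.

\bibitem{dunford1940}
N.~Dunford and B.~J. Pettis, \emph{Linear operations on summable functions},
Trans. Amer. Math. Soc. \textbf{47} (1940), 323--392.

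\bibitem{gerlach2024}
M.~Gerlach and J.~Gl\"uck, \emph{On characteristics of the range of kernel
operators}, Proc. Amer. Math. Soc. \textbf{152} (2024), 677--690. Numbering as in
arXiv:2205.14397.

\bibitem{grobler1980}
J.~J. Grobler and P.~van Eldik, \emph{A characterization of the band of kernel
operators}, Quaestiones Math. \textbf{4} (1980), 89--107.

\bibitem{halmos1978}
P.~R. Halmos and V.~S. Sunder, \emph{Bounded integral operators on $L^2$ spaces},
Springer, Berlin, 1978.

\bibitem{luxemburg1971}
W.~A.~J. Luxemburg and A.~C. Zaanen, \emph{Riesz spaces I}, North-Holland,
Amsterdam, 1971.

\bibitem{meyer1991}
P.~Meyer-Nieberg, \emph{Banach lattices}, Springer, Berlin, 1991.

\bibitem{nagel1972}
R.~J. Nagel and U.~Schlotterbeck, \emph{Integraldarstellung regul\"arer
Operatoren auf Banachverb\"anden}, Math. Z. \textbf{127} (1972), 293--300.

\bibitem{rosenthal1970}
H.~P. Rosenthal, \emph{On injective Banach spaces and the spaces $L^\infty(\mu)$
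for finite measures $\mu$}, Acta Math. \textbf{124} (1970), 205--248.

\bibitem{schachermayer1981}
W.~Schachermayer, \emph{Integral operators on $L^p$ spaces, I}, Indiana Univ.
Math. J. \textbf{30} (1981), 123--140.

\bibitem{schaefer1974}
H.~H. Schaefer, \emph{Banach lattices and positive operators}, Springer, Berlin,
1974.

\bibitem{schep1979}
A.~R. Schep, \emph{Kernel operators}, Indag. Math. \textbf{41} (1979), 39--53.

\bibitem{schep1981}
A.~R. Schep, \emph{Compactness properties of an operator which imply that it is
an integral operator}, Trans. Amer. Math. Soc. \textbf{265} (1981), 111--119.

\end{thebibliography}

\end{document}
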